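\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\def\E{\mathbb E}\def\R{\mathbb R}\def\dbP{\mathbb P}\def\LL{\mathbb L}
\def\cF{\mathcal F}\def\cL{\mathcal L}\def\cP{\mathcal P}\def\cW{\mathcal W}
\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cV{\mathcal V}
\def\pa{\partial}\def\rmd{\mathrm d}\def\rme{\mathrm e}
\def\sx{\mathsf x}\def\sy{\mathsf y}\def\sT{\mathsf T}\def\sd{\mathsf d}
\def\la{\langle}\def\ra{\rangle}\def\wto{\rightharpoonup}\def\eps{\varepsilon}

\begin{document}

\title{\bf Displacement Monotone Elliptic Master Equations:\\
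Classical Solvability up to the Critical Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the elliptic master equation of a discounted infinite-time mean field game on $\R^d$. The Hamiltonian is displacement monotone, but no strict monotonicity in the state is assumed. Solvability is governed by the discount $r$ and by the rate $\gamma$ at which the drift expands the directions where monotonicity degenerates. For all $\gamma\le r/2$, including the critical rate, we prove that there is exactly one displacement monotone classical solution up to terms that depend on the measure alone. If the Hamiltonian grows in the measure with exponent $p\le2$ and $p\gamma<r$, the value function itself is the unique such solution of growth $p$. Only second derivatives of the Hamiltonian are used, and there is no smallness condition on the interaction. Both ranges are sharp: we construct smooth Hamiltonians with no monotone classical solution for every $\gamma>r/2$, and also for $(p,\gamma)=(2,r/2)$.
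\end{abstract}

\noindent{\bf Keywords.} discounted mean field games, elliptic master equations, displacement monotonicity, infinite-time FBSDEs, Lions-derivative.

\section{Introduction}

Mean field games, due to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}, describe equilibria of large populations of weakly interacting players. The equilibrium cost, as a function of the state of one player and the law of the population, solves the master equation; see \cite{CDLL,CD,CCD}. On a finite time interval, displacement monotonicity gives global classical solutions, and it need not be strict in the state \cite{GMMZ,BMM}; see also \cite{MM}.

On the half-line, the corresponding forward-backward stochastic differential equations (FBSDEs) have been solved in exponentially weighted $L^2$ spaces by Peng and Shi \cite{PS}, Bayraktar and Zhang \cite{BZ}, and Hua and Luo \cite{HL}. Cardaliaguet and Porretta \cite{CP} studied discounted and ergodic master equations on the torus under Lasry--Lions monotonicity. Cirant and M\'esz\'aros \cite{CM} described the long time behavior of strongly displacement monotone games. Continelli, De Bernardi, Lam and M\'esz\'aros \cite{CDLM} showed that, for the mean field game system, the discount can be converted into displacement monotonicity.

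Our starting point is the work of Song and Yang \cite{SY1,SY2,SY3}. Let $r>0$ be the discount and $H(x,\mu,y)$ the minimized Hamiltonian; subscripts on $H$ denote derivatives. The population is described by
\begin{equation}\label{pop}
\begin{cases}
\rmd X_t=H_y(X_t,\cL_{X_t},Y_t)\,\rmd t+\rmd B_t,\qquad X_0=\xi,\\
\rmd Y_t=-[H_x(X_t,\cL_{X_t},Y_t)-rY_t]\,\rmd t+Z_t\,\rmd B_t.
\end{cases}
\end{equation}
With $\mu=\cL_\xi$ and $\mu_t=\cL_{X_t}$, a representative player is described by
\begin{equation}\label{rep}
\begin{cases}
\rmd X^x_t=H_y(X^x_t,\mu_t,Y^x_t)\,\rmd t+\rmd B_t,\qquad X^x_0=x,\\
\rmd Y^x_t=-[H_x(X^x_t,\mu_t,Y^x_t)-rY^x_t]\,\rmd t+Z^x_t\,\rmd B_t.
\end{cases}
\end{equation}
The running cost at the optimal control is $L=H-y\cdot H_y$, so the value function is
\begin{equation}\label{value}
V(x,\mu)=\E\int_0^\infty\rme^{-rt}L(X_t^x,\mu_t,Y_t^x)\,\rmd t.
\end{equation}
The elliptic master equation reads
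\begin{equation}\label{master}
\begin{split}
rU(x,\mu)={}&H(x,\mu,\pa_xU(x,\mu))+\tfrac12\Delta_xU(x,\mu)\\
&+\int\Big[\tfrac12\operatorname{div}_z\pa_\mu U(x,\mu,z)
+\pa_\mu U(x,\mu,z)\cdot H_y(z,\mu,\pa_xU(z,\mu))\Big]\mu(\rmd z).
\end{split}
\end{equation}
A function $U$ is \emph{displacement monotone} if, for all square integrable $\xi,\xi'$,
\[
\E\big[(\xi'-\xi)\cdot\big(\pa_xU(\xi',\cL_{\xi'})-\pa_xU(\xi,\cL_\xi)\big)\big]\ge0.
\]
The main result of \cite{SY2} states that, for $d=1$, $V$ is a classical solution of \eqref{master}. It requires $H$ to be strongly monotone in both $x$ and $y$ with a constant exceeding $r/2$, to have Lipschitz third derivatives, and to satisfy two smallness conditions, one on $H_{xy}$ and one on $H_{x\mu},H_{y\mu}$. Uniqueness is proved among displacement monotone solutions whose gradient is Lipschitz, has further derivatives of prescribed growth, and solves the differentiated equation classically.

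In this paper, we ask whether displacement monotonicity without strictness in the state suffices, as it does in finite time. We assume strictness only in $y$; for $H=H_0(y)+f(x,\mu)$ this means that $H_0$ is uniformly concave and $f$ is displacement monotone. The answer depends on a rate $\gamma$, defined in Assumption~\ref{A2}. One may take $\gamma=0$ if $H$ is strongly monotone, and one may always take for $\gamma$ an upper bound of the quadratic form of $H_{xy}$. We prove the following.
\begin{enumerate}[label=(\alph*)]
\item Let $d\ge1$ and $\gamma\le r/2$. There is exactly one pair $(W,g)$ such that $W(0,\cdot)=0$ and $W$ is a displacement monotone classical solution of \eqref{master} with $H-g(\mu)$ in place of $H$. The term $g(\mu)$ has no effect on the strategies.
\item Suppose also that $H_\mu$ grows with exponent $p-1$, where $p\in[1,2]$ and $p\gamma<r$. Then $V$ is finite, and it is the only displacement monotone classical solution of \eqref{master} whose value at $x=0$ grows in $\mu$ with exponent $p$.
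\item In dimension two, for every $\gamma>r/2$, existence in (a) fails for some smooth $H$. In the one remaining case $(p,\gamma)=(2,r/2)$, there is a smooth $H$ for which \eqref{master} has no displacement monotone classical solution, whatever its growth in $\mu$.
\end{enumerate}
Statements (a) and (b) are Theorems~\ref{exist} and~\ref{unique}, and (c) consists of Theorems~\ref{super} and~\ref{reson}. The setting of \cite{SY2} is contained in the case $\gamma=0$, $p=2$. We use no third derivatives of $H$, and competing solutions need neither a Lipschitz gradient nor third derivatives. For $H=-\frac12|y|^2+f(x,\mu)$, the results cover couplings that are displacement semimonotone with any constant up to and including the optimal value $r^2/4$ (Corollary~\ref{semi}). As in \cite{SY2}, the individual noise is nondegenerate and there is no common noise.

At the critical rate the weighted $L^2$ theory is not available. For $H=-\frac12|y|^2+\frac r2x\cdot y$, the equilibrium has $Y=0$ and $\int_0^\infty\rme^{-rt}\E|X_t|^2\rmd t=\infty$, and the linearized system has $r/2$ as its only eigenvalue. We therefore impose integrability on $Y$ alone, and replace exponential stability by a logarithmic estimate (Lemma~\ref{lp}). This is in the spirit of Weyl's limit point case and of the theory of the equation $u''\in Au$ on the half-line \cite{Barbu,Brezis,Moro}. Higher-order variations are never constructed. Instead, we write the Lions-derivative through an adjoint FBSDE and regularize it with the noise, using the coupling by change of measure of Arnaudon, Thalmaier and Wang \cite{ATW}. Related smoothing effects for McKean--Vlasov SDEs appear in \cite{CrM,RW}. Our uniqueness proof follows the plan of \cite{SY2}, which is to show that a monotone solution generates the integrable solution of \eqref{pop}.

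Section~\ref{s2} fixes the notion of solution and collects tools. Section~\ref{s3} solves the FBSDEs, and Section~\ref{s4} differentiates them. Section~\ref{s5} proves the regularity of the Lions-derivatives. Existence and uniqueness are established in Section~\ref{s6}, and Section~\ref{s7} contains the counterexamples.

\section{Preliminaries}\label{s2}

Let $(\Omega,\cF,(\cF_t),\dbP)$ satisfy the usual conditions and carry a $d$-dimensional Brownian motion $B$, with $\cF_0$ atomless. We write $\LL^2$ for the square integrable $\R^d$-valued random variables and $\LL^2_t$ for the $\cF_t$-measurable ones. Inner product, norm and weak convergence are denoted by $\la\cdot,\cdot\ra$, $\|\cdot\|$ and $\wto$. For $s\ge0$, $L^2_s$ is the space of progressive processes with $\|Y\|_s^2=\int_0^\infty\rme^{-st}\|Y_t\|^2\rmd t<\infty$. A tilde marks an independent copy, and a hat marks a primed quantity minus the unprimed one.

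On the Wasserstein space $(\cP_2,\cW_2)$ over $\R^d$, we put $|\mu|=\cW_2(\mu,\delta_0)$. If $\mu^n\to\cL_\xi$ with $\xi\in\LL_0^2$, there are $\xi_n\to\xi$ in $\LL^2_0$ with laws $\mu^n$. The Lions-derivative of $\Phi$ is defined by the requirement that $\pa_\mu\Phi(\cL_\xi,\xi)$ be the Fr\'echet gradient of the lift $\xi\mapsto\Phi(\cL_\xi)$.

Let $\cC$ be the class of continuous functions $\Phi$ on $\R^d\times\cP_2$ with the following properties. For each $x$ the lift is continuously differentiable. The derivatives $\pa_\mu\Phi$ and $\pa_z\pa_\mu\Phi$ exist and are jointly continuous on $\R^d\times\cP_2\times\R^d$. Finally,
\[
\int\big(|\pa_\mu\Phi|^2+|\pa_z\pa_\mu\Phi|^2\big)(x,\mu,z)\,\mu(\rmd z)
\quad\text{is bounded on compact sets of }(x,\mu).
\]

\begin{defn}
A \emph{classical solution} is a function $U\in\cC$ such that $\pa_xU$ and $\pa_{xx}U$ are jointly continuous, $\sup_x|\pa_xU(x,\mu)|/(1+|x|)$ is bounded on compact subsets of $\cP_2$, and \eqref{master} holds everywhere. A \emph{relative solution} is a classical solution for the Hamiltonian $H-g(\mu)$, for some continuous $g:\cP_2\to\R$.
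\end{defn}

The bounds in this definition ensure that the integral in \eqref{master} converges. Every regular solution in the sense of \cite{SY2} is a classical solution.

We use the chain rule \cite[Vol.~I, Theorem~5.99]{CD}. If $\Phi\in\cC$ and $\rmd X_t=\beta_t\rmd t+\rmd B_t$, with $X_0\in\LL_0^2$ and $t\mapsto\beta_t$ continuous in $\LL^2$, then
\begin{equation}\label{chain}
\frac{\rmd}{\rmd t}\Phi(x,\cL_{X_t})
=\E\big[\pa_\mu\Phi(x,\cL_{X_t},X_t)\cdot\beta_t+\tfrac12\operatorname{div}_z\pa_\mu\Phi(x,\cL_{X_t},X_t)\big].
\end{equation}
The right-hand side is continuous in $(t,x)$ by uniform integrability.

\begin{lem}\label{seq}
Let $\Phi(o,\xi)$ be a real function, with $o$ in a metric space and $\xi$ in a Hilbert space. Suppose there are bounded linear forms $\ell_{o,\xi}$ such that
\[
h_n^{-1}\big[\Phi(o_n,\xi_n+h_n\eta^n)-\Phi(o_n,\xi_n)\big]\to\ell_{o,\xi}(\eta)
\]
whenever $(o_n,\xi_n)\to(o,\xi)$, $\eta^n\wto\eta$ and $0\ne h_n\to0$. Then $\ell_{o,\xi}$ is the Fr\'echet derivative of $\Phi$ in $\xi$, and it is norm continuous in $(o,\xi)$.
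\end{lem}
\begin{proof}
Every sequence of unit vectors has a weakly convergent subsequence, so the case $(o_n,\xi_n)=(o,\xi)$ gives differentiability. In general, choose $h_n$ so small that the quotient is within $1/n$ of $\ell_{o_n,\xi_n}(\eta^n)$. Then $(\ell_{o_n,\xi_n}-\ell_{o,\xi})(\eta^n)\to0$, which gives norm continuity.
\end{proof}

Let $b(t,z)$ and its Jacobian $\pa_zb$ be continuous, with $|\pa_zb|\le\Lambda$. Let $X^{s,z}$ solve $\rmd X=b(t,X)\rmd t+\rmd B$ from $z$ at time $s$, and put $\sT_{s,t}\varphi(z)=\E\varphi(X_t^{s,z})$. The law of $X^{s,z}_t$ has full support for $t>s$. We need three classical facts; see \cite{Krylov,LSU} for the first two and \cite{EL} for the third.
\begin{enumerate}[label=(F\arabic*)]
\item If $\varphi$ is continuous and $f$ is Borel, both of linear growth, then $\phi(s)=\sT_{s,T}\varphi+\int_s^T\sT_{s,t}f(t)\rmd t$ lies in $W^{1,2}_{q,\rm loc}([0,T)\times\R^d)$ for all $q<\infty$. It solves $\pa_s\phi+\frac12\Delta\phi+(\pa_z\phi)b+f=0$, and It\^o's formula holds for functions of this class.
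\item For such a solution with $T=1$, a H\"older norm of $(\phi,\pa_z\phi)$ on $[0,\frac12]\times\{|z|\le n\}$ is at most $C(\sup|\phi|+\sup|f|)$. The suprema are over $[0,\frac34]\times\{|z|\le n+1\}$, and $C$ depends only on $d$, $n$ and the supremum of $|b|$ there.
\item $|\pa_z\sT_{0,t}\varphi|^2\le C_\Lambda t^{-1}\sT_{0,t}|\varphi|^2$ for $0<t\le1$ and Borel $\varphi$ of linear growth.
\end{enumerate}

The following version of the coupling of \cite{ATW} compares a single player with the population. Let $X$ solve the same SDE from $\xi\in\LL^2_0$. For $s\in[0,\frac34]$ and $z\in\R^d$, set
\begin{equation}\label{coupling}
\begin{gathered}
\check X_t=X_t+\frac{(1-t)^+}{1-s}(z-X_s),\qquad
h_t=b(t,X_t)-b(t,\check X_t)-\frac{z-X_s}{1-s},\\
\cE=\frac{\rme^{-|X_s|^4}}{\E\rme^{-|X_s|^4}}
\exp\Big(-\int_s^1h_t\cdot\rmd B_t-\frac12\int_s^1|h_t|^2\rmd t\Big).
\end{gathered}
\end{equation}

\begin{lem}\label{harnack}
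Under the probability $\cE\cdot\dbP$, the process $(\check X_t)_{t\ge s}$ has the law of $X^{s,z}$. Each moment of $\cE$ is bounded in terms of $\Lambda$ and upper bounds for $|z|$ and $\|X_s\|$. In particular, $\sT_{s,1}|\varphi|(z)\le C\|\varphi(X_1)\|$, with $C$ depending on the same quantities.
\end{lem}
\begin{proof}
We have $|h_t|\le(\Lambda+4)|z-X_s|$, and $\rmd\check X=b(t,\check X)\rmd t+\rmd B+h1_{t<1}\rmd t$. Apply Girsanov's theorem conditionally on $\cF_s$. The conditional $q$-th moment of the stochastic exponential is at most $\exp(C_q|z-X_s|^2)$, and $\E\rme^{-|X_s|^4}\ge\frac12\rme^{-4\|X_s\|^4}$. This bounds the moments. The last assertion follows from $\check X_1=X_1$.
\end{proof}

\section{Mean field FBSDEs up to the critical rate}\label{s3}

\subsection{Assumptions on the Hamiltonian}

\begin{assum}\label{A1}
$H$ is continuous and twice differentiable in $(x,y)$, and $H_x,H_y$ are Lions differentiable. The matrices $H_{xx},H_{xy},H_{yy}$ and $H_{x\mu}(x,\mu,y,z)$, $H_{y\mu}(x,\mu,y,z)$ are bounded and jointly continuous.
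\end{assum}

Here $H_{yx}=H_{xy}^\top$ is the Jacobian of $H_y$ in $x$, and similarly for the other matrices. For $X,Y\in\LL^2$ and $\Theta=(X,\cL_X,Y)$, define bounded operators on $\LL^2$ by
\begin{equation}\label{ops}
\begin{gathered}
A\eta=H_{yx}(\Theta)\eta,\qquad R\zeta=-H_{yy}(\Theta)\zeta,\qquad
S\eta=\tilde\E[H_{y\mu}(\Theta,\tilde X)\tilde\eta],\\
N\eta=\tilde\E[H_{x\mu}(\Theta,\tilde X)\tilde\eta],\qquad Q\eta=H_{xx}(\Theta)\eta+N\eta.
\end{gathered}
\end{equation}
By bounded convergence, these operators and their adjoints are strongly continuous in $(X,Y)$.

\begin{assum}\label{A2}
There are $\kappa>0$, $K_0\ge0$ and $\gamma\in\R$ such that, for all $X,Y,X',Y',\eta\in\LL^2$,
\begin{align}
\cD:=\la\hat X,H_x(\Theta')-H_x(\Theta)\ra-\la\hat Y,H_y(\Theta')-H_y(\Theta)\ra&\ge\kappa\|\hat Y\|^2,\label{mono}\\
\la\eta,A\eta\ra&\le\gamma\|\eta\|^2+K_0\|\eta\|\la\eta,Q\eta\ra^{1/2}.\label{rate}
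\end{align}
\end{assum}

Differentiating, or integrating along segments, shows that \eqref{mono} is equivalent to
\begin{equation}\label{monoinf}
\sd(\eta,\zeta):=\la\eta,Q\eta\ra-\la\zeta,S\eta\ra+\la\zeta,R\zeta\ra\ge\kappa\|\zeta\|^2 .
\end{equation}
In particular, $\la\eta,Q\eta\ra\ge0$. Condition \eqref{rate} plays the role of detectability in linear-quadratic control. It holds with $K_0=0$ if $e\cdot H_{xy}e\le\gamma|e|^2$ for all $e$, so it always holds for some $\gamma$. If $\cD\ge\kappa(\|\hat X\|^2+\|\hat Y\|^2)$, as in \cite{SY2}, then $\la\eta,Q\eta\ra\ge\kappa\|\eta\|^2$ and it holds with $\gamma=0$.

\begin{lem}\label{struct}
Under Assumptions~\ref{A1} and~\ref{A2}, there is $K>0$ such that
\begin{align}
\la\eta,A\eta\ra+\|\eta\|(\|S\eta\|+\|R\zeta\|)&\le\gamma\|\eta\|^2+K\|\eta\|\,\sd(\eta,\zeta)^{1/2},\label{rateinf}\\
\la\hat X,H_y(\Theta')-H_y(\Theta)\ra&\le\gamma\|\hat X\|^2+K\|\hat X\|\cD^{1/2}.\label{ratefin}
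\end{align}
For every fixed $\nu\in\cP_2$, the Hamiltonian $H(\cdot,\nu,\cdot)$ satisfies Assumption~\ref{A2} with the same constants. In particular, it is convex in $x$ and concave in $y$.
\end{lem}
\begin{proof}
Since $\sd(\eta,t\zeta)\ge0$ for all real $t$, we have $\la\zeta,S\eta\ra^2\le4\la\eta,Q\eta\ra\la\zeta,R\zeta\ra$. It follows that $\|S\eta\|\le C\la\eta,Q\eta\ra^{1/2}$ and $\la\eta,Q\eta\ra^{1/2}\le\sd^{1/2}+\la\zeta,R\zeta\ra^{1/2}\le C\sd^{1/2}$. This gives \eqref{rateinf}. Integration along a segment and Jensen's inequality give \eqref{ratefin}.

Now let $(X,Y)=(x,y)$ on an event $E$ of probability $\eps$, and let $X$ have conditional law $\nu$ off $E$. Take $\eta=e1_E$ and $\zeta=e'1_E$ in \eqref{rate} and \eqref{monoinf}. The terms containing $S$ and $N$ are $O(\eps^2)$. Dividing by $\eps$ and letting $\eps\to0$, we obtain at $(x,\nu,y)$
\[
H_{xx}\ge0,\qquad-H_{yy}\ge\kappa I,\qquad e\cdot H_{yx}e\le\gamma|e|^2+K_0|e|(e\cdot H_{xx}e)^{1/2}.
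\]
The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\subsection{A monotone system on the half-line}

After multiplication by $\rme^{-rt/2}$, every FBSDE in this paper takes the form
\begin{equation}\label{abs}
\rmd\sx_t=G_t(\sx_t,\sy_t)\rmd t,\qquad\rmd\sy_t=-F_t(\sx_t,\sy_t)\rmd t+\rmd M_t,
\end{equation}
where $M$ is a martingale with $M_t\in\LL^2$. The maps $G_t,F_t:\LL^2_t\times\LL_t^2\to\LL_t^2$ are Lipschitz uniformly in $t$ and preserve progressive measurability. We call the system \emph{$\delta$-admissible} if, for any two arguments,
\begin{equation}\label{adm}
D_t:=\la\hat\sx,\hat F_t\ra-\la\hat\sy,\hat G_t\ra\ge\kappa\|\hat\sy\|^2,\qquad
\la\hat\sx,\hat G_t\ra\le-\delta\|\hat\sx\|^2+K\|\hat\sx\|D_t^{1/2}.
\end{equation}
In this subsection the filtered space is arbitrary.

Consider two solutions of a $\delta$-admissible system. We allow the second to have additional drift terms, and we call the sum $\epsilon_t$ of their norms the \emph{error}. With $I_t=\int_0^tD_s\rmd s$, we have
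\begin{gather}
\big|\la\hat\sx_t,\hat\sy_t\ra+I_t-\la\hat\sx_0,\hat\sy_0\ra\big|\le\int_0^t\epsilon_s(\|\hat\sx_s\|+\|\hat\sy_s\|)\rmd s,\label{E1}\\
\|\hat\sx_t\|\le\rme^{\delta^-t}\Big(\|\hat\sx_0\|+K\sqrt{tI_t}+\int_0^t\epsilon_s\rmd s\Big),\label{E2}\\
\sup_{s\le t}(\|\hat\sx_s\|+\|\hat\sy_s\|)\le C_t\Big(\|\hat\sx_0\|+\int_0^{t+1}(\|\hat\sy_s\|+\epsilon_s)\rmd s\Big).\label{E3}
\end{gather}
Indeed, \eqref{E1} is the product rule, and \eqref{E2} follows by differentiating $\|\hat\sx_t\|^2$. Estimate \eqref{E3} uses only the Lipschitz property: apply Gronwall's lemma to $\hat\sx$, and average $\|\hat\sy_s\|\le\|\hat\sy_u\|+\int_s^u(\|\hat F\|+\epsilon)$ over $u\in[s,s+1]$.

\begin{lem}\label{pair}
Suppose two exact solutions of a $\delta$-admissible system satisfy $\la\hat\sx_t,\hat\sy_t\ra\ge0$ for all $t\ge0$. Then
\[
\|\hat\sy_t\|\le C\|\hat\sx_t\|,\qquad\|\hat\sy\|_0\le C\|\hat\sx_0\|,\qquad
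\|\hat\sx_t\|\le C\sqrt{1+t}\,\rme^{\delta^-t}\|\hat\sx_0\|.
\]
If $\delta>0$, then also $\|\hat\sx_t\|\le C\rme^{-ct}\|\hat\sx_0\|$. The constants $C,c>0$ depend only on $\kappa,K,\delta$ and the Lipschitz constant.
\end{lem}
\begin{proof}
By \eqref{E1}, $\kappa\|\hat\sy\|_0^2\le I_\infty\le\|\hat\sx_0\|\|\hat\sy_0\|$. Inserting this in \eqref{E3} with $t=0$ gives $\|\hat\sy_0\|\le C\|\hat\sx_0\|$, and the same argument applies from any starting time. The next two bounds follow, using \eqref{E2}. If $\delta>0$, put $s=\delta/K^2$ and $E_t=\la\hat\sx_t,\hat\sy_t\ra+s\|\hat\sx_t\|^2$. This quantity is comparable to $\|\hat\sx_t\|^2$, and
$E_t'\le-D_t-2s\delta\|\hat\sx_t\|^2+2sK\|\hat\sx_t\|D_t^{1/2}\le-s\delta\|\hat\sx_t\|^2$.
\end{proof}

The next lemma replaces exponential stability when $\delta=0$.

\begin{lem}\label{lp}
Let $\delta\ge0$. For each $n$, consider two solutions on $[0,T_n]$ with error $\epsilon^n$, where $T_n\to\infty$. Assume that $\hat\sx^n_0\to0$, that $\epsilon^n\to0$ in $L^1_{\rm loc}$, and that $\int_0^{T_n}\|\hat\sy^n_t\|^2\rmd t\le C_1$. Then $\|\hat\sx_t^n\|+\|\hat\sy_t^n\|\to0$ locally uniformly in $t$.
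\end{lem}
\begin{proof}
Fix $0<T_0<T$. By \eqref{E3}, the differences are bounded on $[0,T]$. Hence \eqref{E1} and \eqref{E2} give $I_t^n\le K\sqrt{tI_t^n}\,\|\hat\sy^n_t\|+o(1)$, and therefore
\begin{equation}\label{key}
I_t^n\le K^2t\,\|\hat\sy_t^n\|^2+o(1)\qquad\text{uniformly on }[0,T].
\end{equation}
Divide by $t$ and integrate over $[T_0,T]$. Since $I^n$ is nondecreasing,
\[
\limsup_nI^n_{T_0}\le K^2C_1/\log(T/T_0).
\]
Letting $T\to\infty$ shows that $I^n_{T_0}\to0$ for every $T_0$. Now use \eqref{adm} and \eqref{E3}.
\end{proof}

We call a solution on $[0,\infty)$ \emph{principal} if $\sy\in L_0^2$. Applied to constant sequences, Lemma~\ref{lp} shows that for $\delta\ge0$ there is at most one principal solution with a given $\sx_0$. We will often use the following observation. If $\|\sx_t\|=O(\sqrt t)$ and $\sy\in L^2_0$, then $\liminf_{t\to\infty}t\|\sy_t\|^2=0$, and so
\begin{equation}\label{trans}
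\|\sx_{T_n}\|\,\|\sy_{T_n}\|\to0\quad\text{along some sequence }T_n\to\infty.
\end{equation}
One sequence can be chosen for finitely many such pairs.

\begin{prop}\label{solve}
Let $\delta\ge0$ and $\|G_t(0,0)\|+\|F_t(0,0)\|\le C_1\rme^{-ct}$ with $c>0$. For every $\sx_0\in\LL^2_0$ there is a unique principal solution, and
\begin{equation}\label{apriori}
\|\sy_0\|+\|\sy\|_0+\sup_t\frac{\|\sx_t\|}{\sqrt{1+t}}\le C(\|\sx_0\|+C_1).
\end{equation}
Any two principal solutions satisfy $\la\hat\sx_t,\hat\sy_t\ra\ge0$ for all $t$.
\end{prop}
\begin{proof}
We first solve \eqref{abs} on $[0,T]$ with $\sy_T=0$, by the usual induction \cite{Delarue}. For two solutions on $[s,T]$, \eqref{E1} gives $\la\hat\sx_t,\hat\sy_t\ra\ge0$. As in Lemma~\ref{pair}, $\|\hat\sy_s\|\le C\|\hat\sx_s\|$ with $C$ independent of $s$ and $T$; if $T-s<1$, use $\|\hat\sy_s\|\le\int_s^T\|\hat F\|$ instead of averaging. For a $C$-Lipschitz terminal map, Picard iteration converges on intervals of a fixed length. Unique solvability thus extends from $[s,T]$ to $[0,T]$ in finitely many steps.

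For $T\ge1$, compare this solution with $(0,0)$, whose error is at most $C_1\rme^{-ct}$. Put $m=\|\sx_0\|+C_1$. By \eqref{adm}, \eqref{E2} and \eqref{E3}, the left side of \eqref{apriori}, taken over $[0,T]$, is at most $C(m+\sqrt{I_T})$. Then \eqref{E1} gives $I_T\le Cm(m+\sqrt{I_T})$. Hence \eqref{apriori} holds uniformly in $T$. By Lemma~\ref{lp}, the solutions are locally uniformly Cauchy as $T\to\infty$, and their limit is the principal solution. Finally, for two principal solutions, $\la\hat\sx_t,\hat\sy_t\ra$ is nonincreasing by \eqref{E1}, and it tends to zero along a sequence by \eqref{trans}.
\end{proof}

\begin{lem}\label{weak}
Let $(G^n,F^n)$ and $(G,F)$ be affine, and let $(G,F)$ be $\delta$-admissible with $\delta\ge0$. Assume that the linear parts are uniformly bounded and that their adjoints converge strongly for each $t$. Assume that the constant terms converge in $\LL^2$ for each $t$ and are uniformly bounded on bounded intervals. If $(\sx^n,\sy^n)$ solves the $n$-th system, $\sx^n_0\wto\sx_0$ and $\sup_n\|\sy^n\|_0<\infty$, then for every $t$ the pair $(\sx^n_t,\sy^n_t)$ converges weakly to the principal solution of the limit system. The sequence is bounded on bounded intervals.
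\end{lem}
\begin{proof}
Boundedness follows from \eqref{E3}. Along a subsequence, the processes and hence the drifts converge weakly in $L^2([0,T]\times\Omega)$ for all $T$. The formulas
\[
\sx^n_t=\sx^n_0+\int_0^tG^n_s\rmd s,\qquad
\sy^n_t=\E\Big[\int_t^{t+1}\Big(\sy^n_u+\int_t^uF^n_s\rmd s\Big)\rmd u\,\Big|\,\cF_t\Big]
\]
give weak convergence at each time. The martingale property passes to the limit, which is therefore a principal solution. By uniqueness, the whole sequence converges.
\end{proof}

\subsection{Well-posedness and the flow property}

From here to the end of Section~\ref{s5}, Assumptions~\ref{A1} and~\ref{A2} hold with $\gamma\le r/2$, and $\delta=r/2-\gamma$. We apply the preceding results to FBSDEs after multiplication by $\rme^{-rt/2}$. Thus a solution is principal when its backward component lies in $L^2_r$. In \eqref{rep} we also allow initial states in $\LL^2_0$.

\begin{thm}\label{fbsde}
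Equations \eqref{pop} and \eqref{rep} have unique principal solutions. The flow $(\mu_t)$ depends only on $\mu$, and $(\mu_s)_t=\mu_{s+t}$. The field $\cV(x,\mu)=Y_0^x$ is deterministic, jointly continuous, of linear growth, and Lipschitz in $x$ uniformly in $\mu$. Moreover,
\begin{equation}\label{flow}
Y_t=\cV(X_t,\mu_t),\qquad Y_t^x=\cV(X^x_t,\mu_t).
\end{equation}
There is $\lambda\in(0,r/2]$, with $\lambda<r/2$ if $\gamma<r/2$, such that the following holds for $\varrho(t)=\sqrt{1+t}\,\rme^{\lambda t}$. Two principal solutions of \eqref{pop}, or of \eqref{rep} with the same flow, satisfy
\begin{equation}\label{lip}
\la\hat X_t,\hat Y_t\ra\ge0,\qquad
\|\hat Y\|_r+\sup_t\frac{\|\hat X_t\|+\|\hat Y_t\|}{\varrho(t)}\le C\|\hat X_0\|.
\end{equation}
Each of them satisfies
\begin{equation}\label{growth}
\|Y\|_r+\sup_t\frac{\|X_t\|+\|Y_t\|}{\varrho(t)}\le C(1+\|X_0\|+|\mu|).
\end{equation}
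Finally, $(X^x_t,Y^x_t)$ is continuous in $(x,\mu)$ with values in $\LL^2\times\LL^2$, locally uniformly in $t$.
\end{thm}
\begin{proof}
For \eqref{pop}, take $(\sx,\sy)=\rme^{-rt/2}(X-B,Y)$, so that
\[
G_t=\rme^{-rt/2}H_y-\tfrac r2\sx,\qquad F_t=\rme^{-rt/2}H_x-\tfrac r2\sy.
\]
Then $D_t=\rme^{-rt}\cD$, the system is $\delta$-admissible by Lemma~\ref{struct}, and its coefficients at $(0,0)$ are $O(\sqrt{1+t}\,\rme^{-rt/2})$. For \eqref{rep}, take $(\sx,\sy)=\rme^{-rt/2}(X^x-X,Y^x-Y)$. This system is $\delta$-admissible by the last part of Lemma~\ref{struct}, and its coefficients vanish at $(0,0)$. Proposition~\ref{solve} and Lemma~\ref{pair} give existence, uniqueness, \eqref{lip} and the bounds on $\|Y\|_r$.

These arguments apply on any filtered space. By uniqueness, the solution of \eqref{pop} is obtained from the solution on the canonical space of $(\xi,B)$. Hence its law depends only on $\mu$, and its martingale part is a stochastic integral. Restarting at time $s$ gives $(\mu_s)_t=\mu_{s+t}$. For deterministic $x$, the solutions of \eqref{rep} constructed from two independent copies of $\xi$ coincide. They are therefore functions of $B$ alone, and $Y_0^x$ is deterministic. By \eqref{lip}, $\cV$ is Lipschitz in $x$.

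For a simple initial state $\vartheta$ in \eqref{rep}, pasting solutions gives $Y_0^\vartheta=\cV(\vartheta,\mu)$. By \eqref{lip}, this extends to all $\vartheta\in\LL^2_0$. The choice $\vartheta=\xi$ reproduces \eqref{pop}, and restarting at time $t$ yields \eqref{flow}. Also, $|\cV(x,\mu)|\le\|Y_0\|+C\|x-\xi\|\le C(1+|x|+|\mu|)$.

By \eqref{apriori}, $|\mu_t|\le C(1+|\mu|)$ for $t\le1$. Comparing the flows from $\mu$ and $\mu_1$ gives $|\mu_{t+1}|\le|\mu_t|+C\varrho(t)(1+|\mu|)$. Summation proves \eqref{growth} for \eqref{pop}, and \eqref{lip} transfers it to \eqref{rep}. Finally, the player's solution for a flow $(\mu^n_t)$ solves the equation for $(\mu_t)$ with error at most $C\cW_2(\mu_t^n,\mu_t)$. Lemma~\ref{lp} gives the continuity statements.
\end{proof}

\section{Differentiability of mean field FBSDEs}\label{s4}

\subsection{Derivatives of the decoupling field}

Let $A_t,R_t,S_t,N_t,Q_t$ be the operators \eqref{ops} at $\Theta_t=(X_t,\mu_t,Y_t)$. The linearization of \eqref{pop} is
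\begin{equation}\label{lin}
\rmd\eta_t=[(A_t+S_t)\eta_t-R_t\zeta_t]\rmd t,\qquad
\rmd\zeta_t=-[Q_t\eta_t+A_t^*\zeta_t-r\zeta_t]\rmd t+\rmd M_t.
\end{equation}
The linearization of \eqref{rep}, with coefficients at $\Theta_t^x=(X_t^x,\mu_t,Y^x_t)$, is
\begin{equation}\label{loc}
\rmd\eta_t=[H_{yx}\eta_t+H_{yy}\zeta_t]\rmd t,\qquad
\rmd\zeta_t=-[H_{xx}\eta_t+H_{xy}\zeta_t-r\zeta_t]\rmd t+\rmd M_t.
\end{equation}
Both systems are $\delta$-admissible by Lemma~\ref{struct}.

\begin{prop}\label{dx}
\textnormal{(i)} The matrix $\pa_x\cV$ exists and is bounded, symmetric and jointly continuous.

\textnormal{(ii)} Let $\xi_n\to\xi$, $\eta^n\wto\eta$ in $\LL_0^2$ and $h_n\to0$. Let $(\hat X^n,\hat Y^n)$ be the difference of the principal solutions of \eqref{pop} from $\xi_n+h_n\eta^n$ and $\xi_n$. Then $h_n^{-1}(\hat X^n_t,\hat Y^n_t)\wto(\eta_t,\zeta_t)$ for every $t$, where $(\eta_t,\zeta_t)$ is the principal solution of \eqref{lin} with $\eta_0=\eta$.
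\end{prop}
\begin{proof}
The quotients in (ii) solve \eqref{lin} with the operators averaged along segments, and their backward components are bounded in $L^2_r$ by \eqref{lip}. Lemma~\ref{weak} proves (ii). The same argument applies to \eqref{rep} with initial states $x_n+h_ne_n$ and $x_n$ and with initial laws $\mu^n$. Together with Lemma~\ref{seq}, it shows that $\pa_x\cV$ exists and is continuous, and that $\pa_x\cV(x,\mu)e=\zeta_0$ for the principal solution of \eqref{loc} with $\eta_0=e$. For two such solutions, $\rme^{-rt}(\la\eta_t,\zeta'_t\ra-\la\eta_t',\zeta_t\ra)$ is constant in $t$. It vanishes by \eqref{trans}, which proves the symmetry.
\end{proof}

Set
\[
v(t,z)=\cV(z,\mu_t),\qquad b(t,z)=H_y(z,\mu_t,v(t,z)),\qquad P_t=\pa_zv(t,X_t).
\]
The drift $b$ satisfies the conditions of Section~\ref{s2} with $\Lambda$ independent of $\mu$, and both $X$ and $X^x$ solve the SDE with this drift. By \eqref{rep}, started at an arbitrary time, and (F1), we have $v\in W^{1,2}_{q,\rm loc}$ and
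\begin{equation}\label{vpde}
\pa_tv+\tfrac12\Delta v+(\pa_zv)b+H_x(z,\mu_t,v)-rv=0.
\end{equation}
The \emph{Jacobian} along a path $\omega$ is the solution of $\pa_tJ_{s,t}=\pa_zb(t,\omega_t)J_{s,t}$ with $J_{s,s}=I$.

The measure derivatives of $\cV$ and $V$ turn out to have a common form.

\begin{defn}\label{defR}
A continuous function $\Phi(x,\mu)$ has \emph{property} \textnormal{(R)} if its lift has a Fr\'echet derivative that is continuous in $(x,\xi)$ and is given by
\begin{equation}\label{R}
D\Phi(x,\xi)\eta=\int_0^\infty\rme^{-rt}\big(\la k_t(X_t),\eta_t\ra+\la a_t,\zeta_t-P_t\eta_t\ra\big)\rmd t .
\end{equation}
Here $(\eta_t,\zeta_t)$ is the principal solution of \eqref{lin} from $\eta$. The Borel function $k$ and the progressive process $a$ depend on $(x,\xi)$ and satisfy the following conditions.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Uniformly for bounded $(x,\xi)$, we have $|k_t(z)|\le C(1+|z|)$ for $t\le1$, and $\|k_t(X_t)\|+\|a_t\|\le C\rme^{\lambda't}$ for all $t$, with some $\lambda'<r/2$.
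\item For each $t$, the variables $k_t(X_t)$ and $a_t$ are continuous in $(x,\xi)$ with values in $\LL^2$.
\end{enumerate}
\end{defn}

\begin{prop}\label{RcV}
For every $e\in\R^d$, the function $e\cdot\cV$ has property \textnormal{(R)}.
\end{prop}
\begin{proof}
Take $x_n\to x$ and sequences as in Proposition~\ref{dx}(ii). We omit the index $n$; primed objects correspond to $\xi_n+h_n\eta^n$ and unprimed ones to $\xi_n$. By \eqref{vpde}, the difference $w=v'-v$ solves
\[
\pa_tw+\tfrac12\Delta w+(\pa_zw)b+(c-r)w+f=0,
\]
where
\begin{align*}
c&=\int_0^1\big[H_{xy}+(\pa_zv')H_{yy}\big](z,\mu'_t,v+\theta w)\,\rmd\theta,\\
f&=H_x(z,\mu_t',v)-H_x(z,\mu_t,v)+(\pa_zv')\big[H_y(z,\mu'_t,v)-H_y(z,\mu_t,v)\big].
\end{align*}
For a path $\omega$, let $\Gamma_t[\omega]$ solve $\dot\Gamma_t=\Gamma_tc(t,\omega_t)$ with $\Gamma_0=I$. Define $\check X$ and $\cE$ by \eqref{coupling} with $s=0$ and $z=x$. Since $c$ and $\pa_zw$ are bounded, It\^o's formula and Lemma~\ref{harnack} give, for $T\in[1,2]$,
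\begin{equation}\label{wrep}
w(0,x)=\E\int_0^T\rme^{-rt}\Gamma_t[X^x]f(t,X_t^x)\rmd t+\rme^{-rT}\E\big[\cE\,\Gamma_T[\check X]\,w(T,X_T)\big].
\end{equation}
The last term involves only the population, because
\[
w(T,X_T)=\hat Y_T-\int_0^1\pa_zv'(T,X_T+\theta\hat X_T)\,\rmd\theta\;\hat X_T .
\]
Hence $h_n^{-1}w(T,X_T)\wto\zeta_T-P_T\eta_T$ by Proposition~\ref{dx}.

As $n\to\infty$, the matrix $c$ converges boundedly and locally uniformly to $H_{xy}+(\pa_zv)H_{yy}=(\pa_zb)^\top$. So $\Gamma_t[X^x]$ and $\Gamma_t[\check X]$ converge boundedly in probability to $(J_t^x)^\top$ and $\check J_t^\top$, where $J^x$ and $\check J$ are the Jacobians from time $0$ along the limiting paths. The densities $\cE$ converge in probability and have bounded moments, so they converge in $L^2$. Finally, the fundamental theorem of calculus in the measure variable writes $f$ as the $\tilde\E$-expectation of a bounded, convergent kernel applied to a copy of $\hat X_t$.

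After division by $h_n$, each term of \eqref{wrep} thus pairs a strongly convergent factor with a weakly convergent one, with bounds uniform on $[0,2]$. Passing to the limit and averaging over $T\in[1,2]$, we obtain \eqref{R} with
\begin{gather*}
a_t=1_{[1,2]}(t)\,\cE\check J_te,\\
k_t(z)=\min\{1,(2-t)^+\}\,\E\Big[\big(H_{x\mu}(\Theta^x_t,z)+\pa_zv(t,X^x_t)H_{y\mu}(\Theta_t^x,z)\big)^\top J_t^xe\Big].
\end{gather*}
The same bounds and convergences give conditions (i) and (ii). Lemma~\ref{seq} completes the proof.
\end{proof}

\subsection{Derivatives of the value function}

\begin{assum}\label{A3}
$H$ is Lions differentiable, $H_\mu$ is jointly continuous, and
\begin{equation}\label{Hmu}
|H_\mu(x,\mu,y,z)|\le C(1+|x|+|y|+|\mu|+|z|)^{p-1}
\end{equation}
for some $p\in[1,2]$ with $p\gamma<r$.
\end{assum}

For $\gamma\le r/2$, the condition $p\gamma<r$ excludes only $(p,\gamma)=(2,r/2)$. It implies $p\lambda<r$ and $(p-1)\lambda<r/2$. Note also that
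\begin{equation}\label{Hlip}
|H(x,\mu,y)-H(x,\nu,y)|\le C(1+|x|+|y|+|\mu|+|\nu|)^{p-1}\cW_2(\mu,\nu).
\end{equation}

\begin{prop}\label{RV}
Under Assumption~\ref{A3}, the integral \eqref{value} converges absolutely, $\pa_xV=\cV$, $|V(0,\mu)|\le C(1+|\mu|)^p$, and $V$ has property \textnormal{(R)}.
\end{prop}
\begin{proof}
Concavity in $y$, \eqref{Hlip} and convexity of $H(\cdot,\delta_0,0)$ give
\[
L(x,\mu,y)\ge H(x,\mu,0)\ge-C(1+|x|+|\mu|)^p.
\]
By \eqref{growth}, the negative part of the integrand in \eqref{value} is integrable. The product rule and convexity in $x$ give
\begin{align*}
&\E\int_0^T\rme^{-rt}L(\Theta_t^x)\rmd t+\rme^{-rT}\la Y^x_T,X^x_T-B_T\ra-Y_0^x\cdot x\\
&\qquad=\E\int_0^T\rme^{-rt}\big[H(\Theta^x_t)-H_x(\Theta^x_t)\cdot(X^x_t-B_t)\big]\rmd t
\le\E\int_0^T\rme^{-rt}H(B_t,\mu_t,Y^x_t)\rmd t .
\end{align*}
The last integral is bounded above uniformly in $T$, since $H(B_t,\mu_t,Y_t^x)\le C(1+|B_t|^2+|Y_t^x|^2+|\mu_t|^p)$. By \eqref{trans}, the positive part is integrable as well.

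Let $\Theta'_t=(X'_t,\mu'_t,Y'_t)$ be the solution of \eqref{rep} for $(x',\mu')$. Applying the product rule to $\rme^{-rt}\la Y^x_t,X'_t-X^x_t\ra$ and using \eqref{trans}, we find that $V(x',\mu')-V(x,\mu)-\cV(x,\mu)\cdot(x'-x)$ equals
\[
\E\int_0^\infty\rme^{-rt}\big[H(\Theta'_t)-H_y(\Theta_t')\cdot(Y_t'-Y_t^x)-H(\Theta^x_t)-H_x(\Theta_t^x)\cdot(X_t'-X_t^x)\big]\rmd t,
\]
where the integral is a limit along a sequence of horizons. By concavity in $y$ and convexity in $x$,
\begin{equation}\label{sub}
V(x',\mu')-V(x,\mu)\ge\cV(x,\mu)\cdot(x'-x)+\E\int_0^\infty\rme^{-rt}\big[H(X'_t,\mu'_t,Y^x_t)-H(X'_t,\mu_t,Y^x_t)\big]\rmd t.
\end{equation}
Exchanging the two points gives a matching upper bound. For $\mu'=\mu$, the two bounds yield $\pa_xV=\cV$. For $x'=x$, they combine with \eqref{Hlip}, \eqref{lip} and \eqref{growth} to give
\[
|V(x,\mu')-V(x,\mu)|\le C(1+|x|+|\mu|+|\mu'|)^{p-1}\cW_2(\mu,\mu').
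\]
This proves continuity and the growth bound.

Finally, take $x_n\to x$ and sequences as in Proposition~\ref{dx}(ii), and put $k_t(z)=\E H_\mu(\Theta_t^x,z)$. In both bounds, the expected integrand divided by $h_n$ has the form $\rme^{-rt}\la K_t^n,h_n^{-1}\hat X^n_t\ra$. Here $K_t^n$ is an average of $H_\mu$ along a segment, and $K_t^n\to k_t(X_t)$ in $\LL^2$ because $H_\mu$ is continuous with at most linear growth. Moreover, $\|K_t^n\|\le C\varrho(t)^{p-1}$, so the integrands are dominated by $C\rme^{-rt}\varrho(t)^p$. Both bounds therefore converge to the right side of \eqref{R} with $a=0$. Conditions (i) and (ii) follow from the same estimates, and Lemma~\ref{seq} applies.
\end{proof}

\section{Regularity of the Lions-derivatives}\label{s5}

Property (R) determines the Lions-derivative only as an element of $L^2(\mu)$. In this section we construct a version that is continuous everywhere and differentiable in $z$.

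\begin{lem}\label{smooth}
Assume $|\mu|\le C_1$, $\|\varphi\|_{L^2(\mu_1)}\le C_1$ and $|f_t(z)|\le C_1(1+|z|)$, where $\varphi$ and $f$ are Borel and $\R^d$-valued. With $J$ the Jacobian along $X^{s,z}$, set
\begin{equation}\label{psi}
\psi(s,z)=\E\Big[\rme^{-r(1-s)}J_{s,1}^\top\varphi(X_1^{s,z})+\int_s^1\rme^{-r(t-s)}J_{s,t}^\top f_t(X_t^{s,z})\rmd t\Big].
\end{equation}
Then $\psi$ and $\pa_z\psi$ are H\"older continuous on each set $[0,\frac12]\times\{|z|\le n\}$, with norms bounded in terms of $C_1$ and $n$. The $L^2(\mu)$ norms of $\psi(0,\cdot)$ and $\pa_z\psi(0,\cdot)$ are bounded in terms of $C_1$.
\end{lem}
\begin{proof}
The Jacobians are bounded on $[0,1]$. Lemma~\ref{harnack} therefore bounds $\psi$ locally on $[0,\frac34]\times\R^d$, and Jensen's inequality bounds $\|\psi(t)\|_{L^2(\mu_t)}$ for $t\le1$.

Suppose first that $\varphi$ is bounded and continuous. Then $\psi$ has linear growth. The identity $\pa_uJ_{u,t}^\top=-\pa_zb(u,X^{s,z}_u)^\top J_{u,t}^\top$ and the Markov property give
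\[
\psi(s)=\sT_{s,1}\varphi+\int_s^1\sT_{s,t}\big[f_t+((\pa_zb)^\top-r)\psi(t)\big]\rmd t .
\]
The H\"older bounds follow from (F1) and (F2). By (F3), $\pa_z\sT_{0,t}$ has norm at most $Ct^{-1/2}$ from $L^2(\mu_t)$ to $L^2(\mu)$. This bounds $\|\pa_z\psi(0)\|_{L^2(\mu)}$. Since $\psi$ is linear in $(\varphi,f)$ and all bounds involve $\varphi$ only through $\|\varphi\|_{L^2(\mu_1)}$, the general case follows by density.
\end{proof}

\begin{thm}\label{kernel}
Every function with property \textnormal{(R)} belongs to $\cC$.
\end{thm}
\begin{proof}
\emph{Step 1: the adjoint system.} Fix $(x,\xi)$ and consider
\begin{equation}\label{adj}
\begin{cases}
\rmd\alpha_t=[A_t\alpha_t-R_t\beta_t+a_t]\rmd t,\qquad\alpha_0=0,\\
\rmd\beta_t=-[Q_t^*\alpha_t+(A_t+S_t)^*\beta_t-r\beta_t+k_t(X_t)-P_ta_t]\rmd t+\rmd M_t.
\end{cases}
\end{equation}
Its dissipation in \eqref{adm} is $\sd(\alpha,-\beta)$, so it is $\delta$-admissible by \eqref{monoinf} and \eqref{rateinf}. By Proposition~\ref{solve} and Definition~\ref{defR}(i), it has a principal solution, with bounds uniform for bounded $(x,\xi)$. For a solution of \eqref{lin}, the product rule gives
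\[
\frac{\rmd}{\rmd t}\Big[\rme^{-rt}\big(\la\beta_t,\eta_t\ra-\la\alpha_t,\zeta_t\ra\big)\Big]
=-\rme^{-rt}\big(\la k_t(X_t),\eta_t\ra+\la a_t,\zeta_t-P_t\eta_t\ra\big).
\]
By \eqref{trans} and \eqref{R}, we conclude that $D\Phi(x,\xi)\eta=\la\beta_0,\eta\ra$.

\emph{Step 2: a Markovian representation.} Put $\pi_t=\beta_t-P_t\alpha_t$ and
\[
f_t(z)=k_t(z)+\E\big[H_{x\mu}(\Theta_t,z)^\top\alpha_t+H_{y\mu}(\Theta_t,z)^\top\beta_t\big].
\]
Thus $f_t(X_t)=k_t(X_t)+N_t^*\alpha_t+S^*_t\beta_t$, and $|f_t(z)|\le C(1+|z|)$ for $t\le1$.

Let $J$ be the Jacobian along $X$, and let $e\in\LL^2_s$. The pair $(J_{s,t}e,P_tJ_{s,t}e)_{t\ge s}$ is the limit of the difference quotients of the solutions of \eqref{rep} started at time $s$ from $X_s+he$ and $X_s$. By \eqref{lip}, it is the principal solution of \eqref{loc} along $\Theta_t$. Pairing it with \eqref{adj} as in Step~1, the terms containing $a$ cancel because $P_t$ is symmetric. We obtain
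\begin{equation}\label{wr}
\la\pi_s,e\ra=\rme^{-r(T-s)}\la\pi_T,J_{s,T}e\ra+\int_s^T\rme^{-r(t-s)}\la f_t(X_t),J_{s,t}e\ra\rmd t .
\end{equation}
Take $s=1$ and $\E[e\,|\,X_1]=0$. The integrand vanishes by the Markov property. Since $\la\pi_T,J_{1,T}e\ra=\la\beta_T,J_{1,T}e\ra-\la\alpha_T,P_TJ_{1,T}e\ra$, the boundary term tends to zero along a sequence by \eqref{trans}. Hence $\la\pi_1,e\ra=0$ for all such $e$, which means that $\pi_1=\varphi(X_1)$ for some $\varphi\in L^2(\mu_1)$. Now \eqref{wr} with $T=1$ gives
\[
\pi_s=\psi(s,X_s),\qquad0\le s\le\tfrac12,
\]
where $\psi=\psi^{x,\xi}$ is defined by \eqref{psi}. Since $\pi_0=\beta_0$, the function $\psi(0,\cdot)$ is a version of $\pa_\mu\Phi(x,\mu,\cdot)$. Lemma~\ref{smooth} applies uniformly for bounded $(x,\xi)$.

\emph{Step 3: joint continuity.} Let $(x_n,\xi_n)\to(x,\xi)$. Lemma~\ref{weak} gives $\pi_s^n\wto\pi_s$. By Lemma~\ref{smooth}, along a subsequence $\psi^{x_n,\xi_n}$ and its gradient converge locally uniformly on $[0,\frac12]\times\R^d$ to some $\bar\psi$ and its gradient. Then $\pi_s^n\to\bar\psi(s,X_s)$ in probability, so $\bar\psi(s,X_s)=\psi^{x,\xi}(s,X_s)$ almost surely. For $s>0$ the measure $\mu_s$ has full support. Hence $\bar\psi=\psi^{x,\xi}$ for $s>0$, and by continuity also at $s=0$. Thus $\psi^{x,\xi}(0,z)$ and its gradient are continuous in $(x,\xi,z)$.

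If $\mu$ has full support, $\psi^{x,\xi}(0,\cdot)$ is the only continuous version of the Lions-derivative, so it depends on $\xi$ only through $\mu$. By approximation, this holds for every $\mu$. We have obtained the required version, and its $L^2(\mu)$ bounds come from Lemma~\ref{smooth}.
\end{proof}

\section{Classical solutions of the elliptic master equation}\label{s6}

\subsection{Existence}

\begin{thm}\label{exist}
Let Assumptions~\ref{A1} and~\ref{A2} hold with $\gamma\le r/2$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The function $W(x,\mu)=\int_0^1x\cdot\cV(\theta x,\mu)\rmd\theta$ is a displacement monotone relative solution of \eqref{master}, with $g(\mu)=H(0,\mu,\cV(0,\mu))+\frac12\operatorname{div}_x\cV(0,\mu)$.
\item If Assumption~\ref{A3} also holds, then $V$ is a displacement monotone classical solution of \eqref{master}, and $|V(0,\mu)|\le C(1+|\mu|)^p$.
\end{enumerate}
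\end{thm}
\begin{proof}
Since $\pa_x\cV$ is symmetric, $\pa_xW=\cV$. By Proposition~\ref{RcV} and Theorem~\ref{kernel}, the components of $\cV$ belong to $\cC$, and hence so does $W$. Displacement monotonicity is the first inequality of \eqref{lip} at $t=0$.

By \eqref{chain}, the function $u(t,x)=W(x,\mu_t)$ is $C^{1,2}$, and $\pa_tu(0,x)$ is the integral term of \eqref{master}. The residual
\[
E(t,x)=\pa_tu+\tfrac12\Delta u+H(x,\mu_t,\pa_xu)-ru
\]
is continuous. Its distributional gradient in $x$ is the left side of \eqref{vpde}, so $E$ does not depend on $x$. Since $u(t,0)=0$, we have $E(0,x)=E(0,0)=g(\mu)$. This proves (i).

For (ii), Proposition~\ref{RV} and Theorem~\ref{kernel} give $V\in\cC$ and $\pa_xV=\cV$. Define $u$ and $E=E(t)$ from $V$ in the same way. The flow property gives
\[
u(0,x)=\E\Big[\int_0^T\rme^{-rt}L(\Theta_t^x)\rmd t+\rme^{-rT}u(T,X_T^x)\Big].
\]
Since $L+y\cdot H_y=H$, It\^o's formula turns this into $\int_0^T\rme^{-rt}E(t)\rmd t=0$ for all $T$. Hence $E(0)=0$, which is \eqref{master}.
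\end{proof}

\subsection{Uniqueness}

The next lemma places no restriction on $\gamma$. This will be needed in Section~\ref{s7}.

\begin{lem}\label{traj}
Let Assumptions~\ref{A1} and~\ref{A2} hold, and let $U$ be a displacement monotone relative solution. For every $\xi\in\LL^2_0$, equation \eqref{pop} has a solution on $[0,\infty)$ with $Y_t=\pa_xU(X_t,\cL_{X_t})$. It satisfies $Y\in L^2_r$ and $\|X_t\|+\|Y_t\|=O(\sqrt t\,\rme^{\max\{\gamma,r/2\}t})$ as $t\to\infty$.
\end{lem}
\begin{proof}
Put $\mathsf b(x,\nu)=H_y(x,\nu,\pa_xU(x,\nu))$. By a trajectory we mean a solution of $\rmd X_t=\mathsf b(X_t,\nu_t)\rmd t+\rmd B_t$ whose laws $\nu_t=\cL_{X_t}$ are continuous in $\cP_2$.

\emph{Step 1: local existence.} A function that is bounded on compact subsets of a metric space is locally bounded. Hence $|\mathsf b(x,\nu)|\le C(1+|x|)$ for $\nu$ in a neighborhood of $\cL_\xi$. Let $X^n$ be the Euler approximations. For $t\le1$, as long as their laws stay in this neighborhood,
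\[
|X_t^n|\le C\big(1+|\xi|+\sup_{s\le1}|B_s|\big),\qquad\|X_t^n-X_s^n\|\le C|t-s|^{1/2}.
\]
So the laws stay there on an interval $[0,\tau]$ independent of $n$, and a subsequence converges in $C([0,\tau];\cP_2)$ to a flow $(\nu_t)$. For each $\omega$, the paths $X^n-B$ are equi-Lipschitz, and every limit point of $X^n$ solves $X_t=\xi+\int_0^t\mathsf b(X_s,\nu_s)\rmd s+B_t$. This equation has a unique solution, since $\pa_x\mathsf b$ is continuous. Thus the subsequence converges almost surely, and its limit is a trajectory.

\emph{Step 2: the backward equation.} Along a trajectory on a compact interval, \eqref{chain} shows that $u(t,x)=U(x,\nu_t)$ is a $C^{1,2}$ solution of $\pa_tu+\frac12\Delta u+H(x,\nu_t,\pa_xu)-g(\nu_t)=ru$. Hence $v=\pa_xu$ satisfies
\[
\pa_tv+\tfrac12\Delta v=rv-H_x(x,\nu_t,v)-(\pa_xv)\,\mathsf b(x,\nu_t)
\]
in distributions. Here $v$, $\pa_xv$ and the right-hand side are continuous. Mollify in $x$, apply It\^o's formula up to exit times from balls, and pass to the limit. This shows that $Y_t=v(t,X_t)$ satisfies the backward equation in \eqref{pop}. By linear growth, $\sup_t(|X_t|+|Y_t|)$ is square integrable, so the local martingale part is a square integrable martingale.

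\emph{Step 3: global existence.} Fix one trajectory on an interval $[0,\tau_0]$. Let $X$ be any trajectory on $[0,\tau)$ with $\tau\le\tau_0$. Displacement monotonicity gives $\la\hat X_t,\hat Y_t\ra\ge0$ for the pair. By \eqref{E1} and \eqref{adm}, $\int_0^\tau\|Y_t\|^2\rmd t<\infty$. Since $H_y$ is Lipschitz, $X_t$ converges in $\LL^2$ as $t\uparrow\tau$, and Step~1 prolongs it. Thus every maximal trajectory lives longer than $\tau_0$. The same holds from any starting time, so maximal trajectories are global.

\emph{Step 4: growth.} Let $X'$ solve the SDE with drift $\mathsf b(\cdot,\nu_{1+t})$ from an initial state of law $\nu_1$. By uniqueness in law, $\cL_{X'_t}=\nu_{1+t}$. So $X'$ is a trajectory, and
\[
\|X_{t+1}\|\le\|X_t\|+\|\hat X_t\|,\qquad\|Y_{t+1}\|\le\|Y_t\|+\|\hat Y_t\|.
\]
Lemma~\ref{pair} applies to this pair with $\delta=r/2-\gamma$. Summation gives the growth bound. For $n_T=(\int_0^T\rme^{-rt}\|Y_t\|^2\rmd t)^{1/2}$, we obtain $n_T\le n_1+\rme^{-r/2}(n_T+\|\hat Y\|_r)$. Hence $Y\in L^2_r$.
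\end{proof}

\begin{thm}\label{unique}
Let Assumptions~\ref{A1} and~\ref{A2} hold with $\gamma\le r/2$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Every displacement monotone relative solution $U$ satisfies $U(x,\mu)-U(0,\mu)=W(x,\mu)$.
\item If Assumption~\ref{A3} also holds, then $V$ is the only displacement monotone classical solution satisfying $|U(0,\mu)|\le C(1+|\mu|)^p$ for some $C$.
\end{enumerate}
\end{thm}
\begin{proof}
The solution given by Lemma~\ref{traj} is principal. Hence $\pa_xU(\xi,\mu)=\cV(\xi,\mu)$ almost surely. Measures of full support are dense, so $\pa_xU=\cV$ everywhere, and (i) follows.

In (ii), the difference $\Xi=U-V$ is therefore a function of $\mu$ alone. Subtracting the two equations and using \eqref{chain}, we get $\frac{\rmd}{\rmd t}\Xi(\mu_t)=r\Xi(\mu_t)$. By \eqref{growth}, $|\Xi(\mu)|=\rme^{-rt}|\Xi(\mu_t)|\le C_\mu\rme^{-rt}\varrho(t)^p\to0$.
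\end{proof}

Adding a quadratic function of $x$ to $U$ can create monotonicity; see \cite{BM}, and \cite{CDLM} for the role of the discount. Here this device gives the following result.

\begin{cor}\label{semi}
Let $H=-\frac12|y|^2+f(x,\mu)$ satisfy Assumption~\ref{A1}. Suppose that, for some $c\le r^2/4$,
\[
\la\hat X,\pa_xf(X',\cL_{X'})-\pa_xf(X,\cL_X)\ra\ge-c\|\hat X\|^2,\qquad X,X'\in\LL^2 .
\]
Then \eqref{master} has exactly one relative solution $U$ such that $U(0,\cdot)=0$ and $U+\frac r4|x|^2$ is displacement monotone. Suppose also that $H_\mu$ is jointly continuous and satisfies \eqref{Hmu}, with $p\in[1,2]$ and $(p,c)\ne(2,r^2/4)$. Then there is exactly one classical solution with this monotonicity and with $|U(0,\mu)|\le C(1+|\mu|)^p$.
\end{cor}
\begin{proof}
The equation for $U+\frac r4|x|^2$ has Hamiltonian $-\frac12|y|^2+\frac r2x\cdot y+f+\frac{r^2}8|x|^2-\frac{rd}4$. It satisfies Assumption~\ref{A2} with $\gamma=r/2$, and with $\gamma=0$ if $c<r^2/4$.
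\end{proof}

\section{Sharpness of the critical rate}\label{s7}

We begin with four linear-quadratic examples in dimension one. In this section $m$ denotes the mean of $\mu$.
\begin{itemize}
\item For $H=-\frac12y^2+\gamma xy$ with $\gamma>r/2$, both $0$ and $(\gamma-\frac r2)(x^2+\frac1r)$ are displacement monotone classical solutions. So uniqueness fails above the critical rate.
\item For the same $H$ with $\gamma=r/2$, both $0$ and $m^2$ are solutions. So quadratic growth cannot be allowed in Theorem~\ref{unique}(ii) at the critical rate.
\item The Hamiltonian $H=\frac r2xy+x^2$ satisfies Assumption~\ref{A2} with $\kappa=0$ and $\gamma=r/2$. Trajectories of a relative solution would satisfy $\rme^{-rt}\la\hat X_t,\hat Y_t\ra=\la\hat X_0,\hat Y_0\ra-2t\|\hat X_0\|^2$. So none is displacement monotone, and $\kappa>0$ cannot be dropped.
\item For $H=-\frac12y^2-\frac c2x^2$ with $c>r^2/4$, no relative solution has $|\pa_xU|\le C(1+|x|+|\mu|)$. Otherwise trajectories would be global, and Step~2 of Lemma~\ref{traj} would apply to two players $X<X'$ in the same flow. The positive function $n=\E\hat X$ would solve $n''-rn'+cn=0$, whose nonzero solutions change sign. So the constant in Corollary~\ref{semi} is optimal.
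\end{itemize}
The two nonexistence results below are nonlinear and take place in dimension two.

\subsection{Nonexistence above the critical rate}

\begin{thm}\label{super}
Let $d=2$, $r>0$ and $\gamma>r/2$. There is a smooth Hamiltonian satisfying Assumptions~\ref{A1} and~\ref{A2}, with $K_0=0$, for which \eqref{master} has no displacement monotone relative solution.
\end{thm}
\begin{proof}
Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Put $\omega=r/4$ and take $0<\eps<\min\{\frac14,\omega,\gamma-\frac r2\}$. With $a=\eps\chi(m_2)^2$ and $q=\eps\chi(m_2-3)$, define
\[
H=-\tfrac12|y|^2+\tfrac r2x\cdot y+\tfrac12|x|^2-a\log\cosh(y_1-x_1)-(1-a-q)x_1\tanh m_1-(1-\omega^2)x_2m_2 .
\]

\emph{Step 1: the assumptions.} All derivatives of $H_x$ and $H_y$ in $(x,m,y)$ are bounded, and $H_{xy}\le(\frac r2+\eps)I$. Write $\tau=\tanh(Y_1-X_1)$, $\sigma=\tanh m_1$ and $\bar\eta=\E\eta$. Using $\E\eta_i^2\ge\bar\eta_i^2$, we compute
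\begin{align*}
\sd(\eta,\zeta)\ge{}&\|\zeta\|^2+a\E[\tau^2\eta_1^2]+(1-a-q)\sigma^2\bar\eta_1^2+\omega^2\bar\eta_2^2\\
&+\bar\eta_2\big(a'\E[\tau\eta_1]+(a'+q')\sigma\bar\eta_1+a'\E[\tau\zeta_1]\big).
\end{align*}
Since $a'^2\le C\eps a$ and $|a'|+|q'|\le C\eps$, Young's inequality gives $\sd\ge\frac12\|\zeta\|^2+(\omega^2-C\eps)\bar\eta_2^2$. For small $\eps$, Assumption~\ref{A2} thus holds with rate $r/2+\eps$.

\emph{Step 2: reduction to the means.} Suppose that $U$ is a displacement monotone relative solution. Take a trajectory from a Dirac mass, as in Lemma~\ref{traj}. It grows at most like $\sqrt t\,\rme^{(r/2+\eps)t}$. The drift of $u=Y-X$ is $(\frac r2+1)u$ plus a deterministic term. Hence $\rme^{-(r/2+1)t}(u_t-\E u_t)$ is a martingale that tends to zero in $\LL^2$, and $u_t$ is deterministic.

It follows that $O=X-\E X$ solves $\rmd O=(\frac r2-1)O\,\rmd t+\rmd B$ with $O_0=0$, and has full support for $t>0$. So $\pa_xU(x,\cL_{X_t})-x$ does not depend on $x$ for $t>0$, and by continuity also for $t=0$. We may thus write $\pa_xU(x,\delta_m)=x-m+n^0(m)$. The function $n^0$ is $C^1$, because its components are $U(e_i,\delta_m)-U(0,\delta_m)-\frac12+m_i$.

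Let $m(t)=\E X_t$ and $n(t)=\E Y_t$. Then $(n_2-\omega m_2)'=(\frac r2+\omega)(n_2-\omega m_2)$. The growth bound forces $n_2=\omega m_2$, and so $m_2(t)=m_2(0)\rme^{rt/4}$. The first components solve
\begin{equation}\label{ode}
\begin{aligned}
\dot m_1&=\tfrac r2m_1-n_1-a\tanh(n_1-m_1),\\
\dot n_1&=\tfrac r2n_1-m_1-a\tanh(n_1-m_1)+(1-a-q)\tanh m_1,
\end{aligned}
\end{equation}
where $a$ and $q$ are evaluated at $m_2(t)$.

\emph{Step 3: the axis $m_1=0$.} Let $m(0)=(0,s)$ with $s\ne0$, and put $(\sx,\sy)=\rme^{-rt/2}(m_1,n_1)$. Compare with the zero solution of \eqref{ode}. The cross terms cancel in the dissipation $D=-(\sx\sy)'$, and $D\ge q\sx^2+\sy^2$. Also $|\dot\sx|\le a|\sx|+2|\sy|$. For large $t$, either $a=0$ (if $s<0$) or $q=\eps$ (if $s>0$), so $|\dot\sx|\le C\sqrt D$. Using Gronwall's lemma on the initial interval, we get $|\sx_t|\le C\sqrt{tI_t}$ for all $t$, where $I_t=\int_0^tD=-\sx_t\sy_t$. As in \eqref{key}, $I_t\le C^2t\sy_t^2$. Since $\sy$ is square integrable, $I\equiv0$. Hence $m_1=n_1\equiv0$, and $n_1^0(0,s)=0$.

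\emph{Step 4: a jump in the derivative.} The trajectories from $(h,s)$ and $(0,s)$ differ by deterministic vectors with vanishing second components. By monotonicity, $m_1n_1\ge0$ along the first one. Differentiating \eqref{ode} at $h=0$, we obtain a solution of
\[
\dot\eta=(\tfrac r2+a)\eta-(1+a)\zeta,\qquad\dot\zeta=(\tfrac r2-a)\zeta-q\eta,\qquad(\eta,\zeta)(0)=(1,\pa_1n_1^0(0,s)),
\]
with $\eta\zeta\ge0$ for all $t$. The function $\eta$ never vanishes, since at a zero we would have $(\eta\zeta)'=-(1+a)\zeta^2<0$. Therefore $\Pi=\zeta/\eta$ is a nonnegative solution on $[0,\infty)$ of
\[
\dot\Pi=(1+a)\Pi^2-2a\Pi-q.
\]
If $s<0$, then $q\equiv0$ and eventually $\dot\Pi=\Pi^2$. Since $\Pi$ does not blow up, it vanishes eventually, and hence identically. If $s>0$, then $a\equiv\eps$ and eventually $q=\eps$. If we had $\Pi(0)<2\eps/(1+\eps)$, then $\Pi$ would be nonincreasing with $\dot\Pi\le-\eps$ eventually, which is impossible.

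Thus $\pa_1n^0_1(0,s)$ is zero for $s<0$ and at least $2\eps/(1+\eps)$ for $s>0$. This contradicts $n^0\in C^1$.
\end{proof}

\subsection{Resonance at the critical rate}

\begin{thm}\label{reson}
Let $d=2$ and $r>0$. There is a smooth Hamiltonian satisfying Assumptions~\ref{A1} and~\ref{A2} with $\gamma=r/2$, and \eqref{Hmu} with $p=2$, for which \eqref{master} has no displacement monotone classical solution.
\end{thm}
\begin{proof}
For a smooth function $w$ on $\R^2$, put $\Psi=rw-\frac r2m\cdot\nabla w+\frac12|\nabla w|^2$, so that
\begin{equation}\label{hess}
\nabla^2\Psi=(\nabla^2w)^2-\nabla^3w\,[\tfrac r2m-\nabla w].
\end{equation}
We will construct $w$ with two properties. First, $\nabla^2\Psi$ is nonnegative and bounded. Second, for every $j\ge1$, the equation $\dot m=\frac r2m-\nabla w(m)$ has a bounded orbit $m^j$ with $|m^j(0)|=1$ and $\int_0^\infty\rme^{-rt}|m^j(t)|^2\rmd t\ge j$.

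\emph{Step 1: these properties suffice.} For $i=0,1$, let
\[
H^i=-\tfrac12|y|^2+\tfrac r2x\cdot y+\tfrac{r^2}2|x-m|^2+x\cdot\nabla\Psi(m)+i|m|^2 .
\]
Here $S=0$ and $\la\eta,Q\eta\ra=r^2\|\eta-\E\eta\|^2+\E\eta\cdot\nabla^2\Psi\,\E\eta\ge0$. So both Hamiltonians satisfy the hypotheses, and they have the same FBSDE. Let $\rmd O=-\frac r2O\,\rmd t+\rmd B$ with $O_0=0$. A direct computation shows that $X=m^j+O$, $Y=\nabla w(m^j)+rO$ is the principal solution from $m^j(0)$. Its laws $\mu_t$ stay in a compact subset of $\cP_2$.

Suppose that both Hamiltonians had displacement monotone classical solutions $U^0,U^1$. By Theorem~\ref{unique}(i), $\Xi=U^1-U^0$ depends only on $\mu$. By \eqref{chain}, $\frac{\rmd}{\rmd t}\Xi(\mu_t)=r\Xi(\mu_t)-|m^j(t)|^2$. Since $\Xi(\mu_t)$ is bounded,
\[
\Xi(\delta_{m^j(0)})=\int_0^\infty\rme^{-rt}|m^j(t)|^2\rmd t\ge j .
\]
This contradicts the continuity of $m\mapsto\Xi(\delta_m)$ on the unit circle. So at least one of $H^0,H^1$ has the asserted property.

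\emph{Step 2: construction of $w$.} Write $\rho=|m|$, and begin with $w=\frac r8\rho^2$ for $\rho\le2$. Assume inductively that $w$ is defined for $\rho\le\rho_0$, that it equals $\frac r8\rho^2$ near $\rho=\rho_0$, and that some orbit from the unit circle reaches $\rho=\rho_0$. Call this orbit $m^j$, and choose coordinates so that it arrives at $(\rho_0,0)$. The flow crosses both circles outward and transversally. Hence some nearby orbit from the unit circle arrives at a point with $m_2\ne0$. We extend $w$ over two further annuli.

In the first annulus $w$ is radial, with radial derivative $v(\rho)$. Fix $\eps\in(0,r/4)$. Let $v$ be concave, with slope decreasing from $r/4$ to $\eps$ on $[\rho_0,2\rho_0]$ and with $|v''|\le C/\rho_0$. Then continue it as $v=\eps\rho+c$, where $0\le c\le r\rho_0/2$. Since $0\le\rho v'\le v\le r\rho/4$, the radial derivatives of $\Psi$ satisfy
\[
\Psi'=\tfrac r2(v-\rho v')+vv'\ge0,\qquad\Psi''=v'^2-(\tfrac r2\rho-v)v''\ge0 .
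\]
So $\nabla^2\Psi\ge0$ there. On an interval $[\rho_1,2\rho_1]$, cut off the lower-order terms of $w=\frac\eps2\rho^2+c\rho+c'$. By \eqref{hess}, $\nabla^2\Psi=\eps^2I+O(1/\rho_1)$ in this region. For large $\rho_1$, this matrix is nonnegative and the flow is outward throughout the annulus.

The orbit $m^j$ reaches $\rho=4\rho_0$ at a time $t_0$ that is bounded independently of $\eps$. From then until it reaches $\rho_1$, we have $\dot\rho\ge(\frac r2-\eps)(\rho-2\rho_0)$, so $\rho(t)\ge2\rho_0\rme^{(r/2-\eps)(t-t_0)}$. Choosing $\eps$ small and then $\rho_1$ large, we ensure that $\int\rme^{-rt}|m^j|^2\rmd t\ge j$.

In the second annulus, put $w=\frac12\big(\Pi_1(\log\rho)m_1^2+\Pi_2(\log\rho)m_2^2\big)$. Let $(\Pi_1,\Pi_2)$ move inside $[\eps,r]\times[\eps,r/4]$ from $(\eps,\eps)$ to $(r,r/4)$ and then to $(r/4,r/4)$. Let it move so slowly that its first three derivatives are bounded by a number $\iota$ much smaller than $\eps^2$. By \eqref{hess}, $\nabla^2\Psi=\operatorname{diag}(\Pi_1^2,\Pi_2^2)+O(\iota)\ge0$. The flow has the form
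\[
\dot m_i=\big(\tfrac r2-\Pi_i+O(\iota)\big)m_i,\qquad i=1,2.
\]
The orbit $m^j$ stays on the first axis and cannot pass the radius where $\Pi_1=r$. It is therefore bounded. On the nearby orbit, $|m_2|$ grows exponentially, so this orbit reaches the outer circle. There $w=\frac r8\rho^2$ again, and the induction continues. The upper bounds for $\nabla^2\Psi$ do not depend on $j$, which completes the construction.
\end{proof}

\end{document}
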